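\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ka}{\mathcal A}
\newcommand{\kc}{\mathcal C}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\km}{\mathcal M}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kt}{\mathcal T}
\newcommand{\Db}{\mathcal D^b}
\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\HT}{\widetilde H}
\newcommand{\pd}{\mathfrak D}
\newcommand{\GLT}{\widetilde{\mathrm{GL}}{}_2^+(\IR)}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
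\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Reflections and Hartmann's reconstruction theorem]{Reflection functors and Hartmann's reconstruction theorem for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{Har} H.~Hartmann recovered the Fourier--Mukai partners of a K3 surface as moduli spaces of Bridgeland-stable objects. We give a short proof of this theorem, using King stability in the category of semistable objects of one phase. A single induction on spherical twists crosses every wall. Neither a classification of walls, nor the large volume limit, nor the general theory of moduli of complexes is needed.

In a final section we deduce Hartmann's two theorems on hearts near a cusp of the K\"ahler moduli space.
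\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex projective K3 surface $X$. Write $N(X)$ for its numerical Grothendieck group and $\Stab^\dagger(X)$ for the distinguished component of Bridgeland's stability manifold. A vector $v\in N(X)$ is \emph{standard} if $v^2=0$ and $v.N(X)=\IZ$. By a theorem of Ma \cite{Ma}, the orbits of standard vectors under auto-equivalences index both the Fourier--Mukai partners of $X$ and the standard cusps of its K\"ahler moduli space. Hartmann \cite{Har} explained this correspondence in terms of stability conditions. Our purpose is to simplify his proofs.

\subsection{Moduli spaces}
A stability condition $\sigma$ is \emph{$v$-general} if all $\sigma$-semistable objects of class $v$ are stable. Let $\km^\sigma_X(v)$ be the moduli functor of these objects up to even shift (Definition \ref{functor}). The main theorem of \cite[\S6]{Har} reads as follows.

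\begin{thm*}[\ref{main}]
Let $v$ be standard and let $\sigma\in\Stab^\dagger(X)$ be $v$-general. Then $\km_X^\sigma(v)$ is represented by a K3 surface $Y$, there is a Hodge isometry $H^2(Y,\IZ)\cong v^\perp/\IZ v$, and the universal family induces an equivalence $\Db(X)\cong\Db(Y)$.
\end{thm*}

Like Hartmann, we start from Mukai's theorem on moduli of sheaves, which provides an equivalence $\Phi\colon\Db(Y)\to\Db(X)$. The problem is to modify $\Phi$ so that all the objects $\Phi(\ko_y)$ become $\sigma$-stable. We solve it in three steps.
\begin{enumerate}
\item Near a given stability condition, stability for the class $v$ is King stability, for some weight $\theta$, in a finite length category (Lemma \ref{local}).
\item Gieseker stability implies such a King stability. This gives a first point at which all $\Phi(\ko_y)$ are stable (Lemma \ref{gieseker}).
\item Crossing a wall replaces $\theta$ by $-\theta$. If this affects any object, then $v^2=0$ forces a simple spherical object $S$ with $v.v(S)\le0$. The twist along $S$ either reverses $\theta$ or lowers the mass, so induction applies (Proposition \ref{wall}).
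\end{enumerate}

\subsection{Hearts of stability conditions}
The same construction describes paths which run into a cusp; see Section \ref{sec:cusps} for the definitions.

\begin{thm*}[\ref{degeneration}, \ref{limit}]
Let $Y$ be the K3 surface attached to a standard cusp. Up to an equivalence and the action of $\GLT$, every path in $\Stab^\dagger(X)$ over a linear degeneration to this cusp is eventually $\sigma^*_Y(\beta,t\omega)$, whose heart is constant. There is also a path tending to the cusp whose hearts converge to $\Coh(Y)$.
\end{thm*}

\subsection{Earlier work}
Hartmann's proof of Theorem \ref{main} uses Bridgeland's classification of the boundary of the geometric chamber and the resulting covering of $\Stab^\dagger(X)$ by translates \cite[\S\S12--13]{Bri08}. It also needs a large volume estimate which is uniform in families, and Huybrechts' list of minimal objects \cite{Huy08}. None of these enters our proof of that theorem. Its inputs are Mukai's Theorem \ref{mukai} and the basic facts (B1)--(B3) below.

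Later authors treat more general Mukai vectors. Bayer and Macr\`i \cite[\S7]{BM14a} build on Toda's moduli stacks and counting invariants \cite{Tod}; see also \cite[\S3.4]{MYY}. The closest work is the analysis of walls through rank two lattices in \cite[\S\S6,\,8]{BM14b}, where reflections reduce a class to a minimal one, and that of Bottini \cite{Bot}. He shows that for isotropic $v$ the moduli spaces on the two sides of a wall are related by a spherical twist or its square. So the use of twists to cross walls is not new. What we add is a short argument which needs no description of the lattice or of its stable objects, and no prior existence of moduli spaces of complexes.

Several lemmas adapt known ideas. Lemma \ref{local} is a form of the wall and chamber structure of \cite[\S9]{Bri08}. Lemma \ref{gieseker} works on the Gieseker--Uhlenbeck wall, cf.\ \cite{Huy08,BM14b,Taj}. Lemma \ref{reflection} transfers an argument for reflection functors of preprojective algebras, cf.\ \cite{SY}. The orthogonality argument in the proof of Theorem \ref{main} is Mukai's \cite{Muk}, and Lemma \ref{heart} is well known, cf.\ \cite{Bay}. All of them are proved below.

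\subsection{Notation}
The Mukai lattice $\HT(X,\IZ)$ has the pairing $(r,l,s).(r',l',s')=l.l'-rs'-r's$. Its algebraic part is the even lattice $N=N(X)=\IZ\oplus\NS(X)\oplus\IZ$. The \emph{class} of $E\in\Db(X)$ is its Mukai vector $v(E)$, so $\chi(E,F)=-v(E).v(F)$. Skyscraper sheaves have class $v_0=(0,0,1)$. For a linear form $\theta$ on $N$ we abbreviate $\theta(v(E))$ to $\theta(E)$. Every equivalence $\Phi$ has a Fourier--Mukai kernel and induces a Hodge isometry $\Phi^H$ \cite[Ch.~5,\,10]{Huy06}.

The twist $T_S$ along a spherical object $S$ of class $\delta$ is an auto-equivalence acting on $N$ by $s_\delta(a)=a+(a.\delta)\delta$. There are exact triangles \cite[\S8.1]{Huy06}
\begin{equation}\label{twist}
\RHom(S,G)\otimes S\to G\to T_SG,\qquad T_S^{-1}G\to G\to\RHom(G,S)^\vee\otimes S.
\end{equation}

\section{Stability conditions}

In this section we recall what we need from Bridgeland's theory. We then compare Bridgeland stability and Gieseker stability with King stability.

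\subsection{Basic facts}
A stability condition $\sigma=(Z,\kp)$ has central charge $Z(a)=\pi(\sigma).a$ with $\pi(\sigma)\in N_\IC$, and heart $\ka(\sigma)=\kp((0,1])$. Each $\kp(\phi)$ is an extension-closed abelian category of finite length, whose simple objects are called stable. The mass $m_\sigma(E)$ is the sum of $|Z|$ over the Harder--Narasimhan factors of $E$, and $\phi^\pm_\sigma(E)$ are their extreme phases. The topology on $\Stab(X)$ comes from
\[ d(\sigma,\tau)=\sup_{E\neq0}\bigl\{|\phi^\pm_\sigma(E)-\phi_\tau^\pm(E)|,\ |\log(m_\sigma(E)/m_\tau(E))|\bigr\}. \]
The group $\GLT$ acts without changing the stable objects. Its subgroup $\IC$ rotates and rescales $Z$.

Let $P_0(X)\subset N_\IC$ be the open set of vectors whose real and imaginary parts span a positive plane and which are orthogonal to no $\delta\in N$ with $\delta^2=-2$. The connected component $\Stab^\dagger(X)$ has the following properties.

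\begin{enumerate}
\item[(B1)] The map $\pi\colon\Stab^\dagger(X)\to N_\IC$ is a local homeomorphism. Given a norm on $N_\IR$ and $\sigma\in\Stab^\dagger(X)$, there is a constant $K$ with $\|v(E)\|\le K\,m_\sigma(E)$ for all $E$. See \cite[Thm.~1.2]{Bri07}, \cite[\S8]{Bri08}, \cite[App.~B]{BM11}.
\item[(B2)] Let $\beta,\omega\in\NS(X)_\IR$ with $\omega$ ample and $\omega^2>2$. Let $\kt$ consist of the sheaves whose torsion-free part has all Harder--Narasimhan slopes $\mu_\omega>\beta.\omega$, and $\kf$ of the torsion-free sheaves with all such slopes $\le\beta.\omega$. The tilt $\ka(\beta,\omega)=\langle\kf[1],\kt\rangle$ is the heart of a point $\sigma_X(\beta,\omega)\in\Stab^\dagger(X)$ lying over
\[ \Exp(\beta+i\omega)=\bigl(1,\beta+i\omega,\tfrac12(\beta+i\omega)^2\bigr)\in P_0(X). \]
Here $\Im Z(r,l,s)=(l-r\beta).\omega$. See \cite[\S\S6,\,11]{Bri08}.
\item[(B3)] If $\pi(\sigma)\in P_0(X)$ and all $\ko_x$ are $\sigma$-stable of one phase, then $\sigma\in\Stab^\dagger(X)$. This is the property by which the component is defined in \cite[\S\S10--11]{Bri08}.
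\end{enumerate}

Let $S\not\cong S'$ be stable of the same phase. By Serre duality $\Ext^i(S,S')=0$ for $i\ne1$, and
\begin{equation}\label{pairing}
v(S).v(S')=\dim\Ext^1(S,S'),\qquad v(S)^2=\dim\Ext^1(S,S)-2.
\end{equation}
Since $N$ is even, $S$ is spherical as soon as $v(S)^2<0$.

\subsection{King stability}

\begin{defn}[cf.\ \cite{Kin}]
Let $\kc=\kp(\phi)$ and let $\theta\colon N\to\IR$ be linear. A non-zero $E\in\kc$ is \emph{$\theta$-stable} if $\theta(E)=0$ and $\theta(F)>0$ for all subobjects $0\ne F\subsetneq E$ in $\kc$.
\end{defn}

A simple object is $\theta$-stable whenever $\theta$ vanishes on it, and $\theta$-stable objects are indecomposable. For $v\in N$ let $\Stab_v\subset\Stab^\dagger(X)$ be the slice $Z(v)=i$.

\begin{lem}\label{local}
Let $\sigma=(Z,\kp)\in\Stab_v$ and $\kc=\kp(\frac12)$. For all $\sigma'=(Z',\kp')$ in a neighbourhood of $\sigma$ in $\Stab_v$, the $\sigma'$-stable objects of class $v$ and phase $\frac12$ are exactly the $\Re Z'$-stable objects of class $v$ in $\kc$.
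\end{lem}

\begin{proof}
Take a neighbourhood $B$ of diameter less than $\frac14$. We claim that there is a finite set $\Sigma\subset N$ with the following property.
\begin{itemize}
\item[$(*)$] Let $\tau,\tau'\in B$, and let $E\in\kp_\tau(\frac12)$ be of class $v$ and not $\tau'$-stable. Then there is $0\ne F\subsetneq E$ in $\ka(\tau)$ with $v(F)\in\Sigma$ and $\Re Z_{\tau'}(F)\le0$. The inequality is strict if $E$ is not $\tau'$-semistable.
\end{itemize}
Indeed, let $F$ be a $\tau'$-stable subobject, of the same phase, of the first Harder--Narasimhan factor of $E$ for $\tau'$. It satisfies the inequality. Both $F$ and the cone of $F\to E$ have $\tau'$-phases in $(\frac14,\frac34)$, so both lie in $\ka(\tau)$. Finally $m_\sigma(F)\le e^{1/4}m_{\tau'}(E)\le e^{1/2}$, and (B1) leaves finitely many possibilities for $v(F)$.

Shrink $B$ so that $\Re Z'(a)$ has the sign of $\Re Z(a)$ for all $\sigma'\in B$ and all $a\in\Sigma$ with $\Re Z(a)\neq0$.

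Let $E$ be $\sigma'$-stable of class $v$ and phase $\frac12$. Then $\Re Z'>0$ on its non-zero proper subobjects in $\ka(\sigma')$. So $(*)$ for $(\tau,\tau')=(\sigma',\sigma)$ shows that $E\in\kc$. As $\kc\subset\ka(\sigma')$, it is $\Re Z'$-stable in $\kc$.

Conversely, let $E\in\kc$ be of class $v$ and not $\sigma'$-stable. Then $(*)$ for $(\sigma,\sigma')$ gives $F\subset E$ in $\ka(\sigma)$ with $\Re Z'(F)\le0$, hence $\Re Z(F)\le0$. Since $E$ is $\sigma$-semistable, $F$ is a subobject in $\kc$. Thus $E$ is not $\Re Z'$-stable.
\end{proof}

\subsection{Gieseker-stable sheaves}

\begin{lem}\label{gieseker}
Let $v=(r,l,s)$ with $r>0$, and let $h$ be ample. There is a $\sigma\in\Stab^\dagger(X)$ with $\pi(\sigma)\in P_0(X)$ for which all $h$-Gieseker-stable sheaves of class $v$ are stable of one phase.
\end{lem}

\begin{proof}
Scale $h$ so that $h^2>2$, and let $\kc=\kp(1)$ for $\sigma_X(l/r,h)$. It consists of the objects of the heart with $\Im Z=0$, so it contains $E[1]$ for each of our sheaves $E$. We claim that $E[1]$ is stable for the weight
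\[ \theta(F)=r\,\chi(F)-\chi(E)\rk(F), \]
which depends only on $v$. A sequence $0\to F\to E[1]\to Q\to0$ in $\kc$ with $F,Q\ne0$ has $H^0(Q)=0$ and gives an exact sequence of sheaves
\[ 0\to H^{-1}(F)\to E\to H^{-1}(Q)\to H^0(F)\to0 . \]
Since $\Im Z(F)=0$, the sheaf $H^0(F)$ has finite length, and $H^{-1}(F)$ is zero or has the slope of $E$. Moreover $H^{-1}(F)\ne E$, because $H^{-1}(Q)$ is non-zero and torsion-free. By Gieseker stability $\theta(H^{-1}(F))<0$ unless $H^{-1}(F)=0$. Hence
\[ \theta(F)=r\cdot\operatorname{length}H^0(F)-\theta(H^{-1}(F))>0 . \]
Now act by $\IC$ so that $\kc=\kp(\frac12)$ and $Z(-v)=i$. Apply Lemma \ref{local} to the class $-v$ and $Z'=Z+\varepsilon\theta$ with $\varepsilon>0$ small.
\end{proof}

\section{Spherical twists and walls}

The goal of this section is to carry a set of stable objects of isotropic class through the whole of $\Stab^\dagger(X)$. In the first two subsections we fix $(Z,\kp)\in\Stab^\dagger(X)$ and $\kc=\kp(\phi)$.

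\subsection{Reflection functors}

\begin{lem}\label{reflection}
Let $S\in\kc$ be simple and spherical, of class $\delta$ with $\theta(\delta)\neq0$. Put $T=T_S$ if $\theta(\delta)>0$ and $T=T_S^{-1}$ otherwise. Then $T$ takes $\theta$-stable objects of $\kc$ to $(\theta\circ s_\delta)$-stable objects of $\kc$.
\end{lem}

\begin{proof}
We take cohomology in the heart $\kp((\phi-1,\phi])$, of which $\kc$ is a Serre subcategory. Let $G\in\kc$. As $S$ is simple, $\Hom(S,G)\otimes S\to G$ is injective and $G\to\Hom(G,S)^\vee\otimes S$ is surjective. By \eqref{twist} and Serre duality, the cohomology objects of $T_S^{\pm1}G$ lie in $\kc$, and
\begin{align*}
T_SG&\ \text{ lies in degrees }0,1, & H^1(T_SG)&=\Hom(G,S)^\vee\otimes S,\\
T_S^{-1}G&\ \text{ lies in degrees }-1,0, & H^{-1}(T_S^{-1}G)&=\Hom(S,G)\otimes S.
\end{align*}

Let $E$ be $\theta$-stable and suppose $\theta(\delta)>0$. Then $S$ is not a quotient of $E$, so $T_SE\in\kc$. Let $0\to F\to T_SE\to Q\to0$ be exact in $\kc$ with $F,Q\neq0$. Applying $T_S^{-1}$ shows that $T_S^{-1}F\in\kc$ and gives an exact sequence
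\[ 0\to S^{\oplus k}\to T_S^{-1}F\to E . \]
If $I$ is the image of the last map, then $\theta(s_\delta v(F))=k\theta(\delta)+\theta(I)$, and both terms are non-negative. If $k=0$, then $0\ne I\neq E$. So the sum is always positive.

The case $\theta(\delta)<0$ is dual. Now $\Hom(S,E)=0$, so $T_S^{-1}E\in\kc$. A non-zero proper quotient $Q$ of it gives an exact sequence $E\to T_SQ\to S^{\oplus k}\to0$ in $\kc$, whence $\theta(s_\delta v(Q))<0$.
\end{proof}

\subsection{Crossing a wall}

\begin{prop}\label{wall}
Assume that the classes of the objects of $\kc$ span a space $H\subset N_\IR$ of dimension at most two. Let $v$ be primitive and isotropic, and let $\theta(v)=0$. Then some auto-equivalence $\Psi$ with $\Psi^H(v)=v$ takes all $\theta$-stable objects of class $v$ in $\kc$ to $(-\theta)$-stable objects of $\kc$.
\end{prop}

\begin{proof}
By (B1), the objects of $\kc$ with $|Z|$ below a given bound have finitely many classes. So we may use induction on $|Z(v)|$, for all $\theta$ at once.

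If every $\theta$-stable object of class $v$ is simple, take $\Psi=\mathrm{id}$. Otherwise let $E$ be one which is not. Let $S_1,\dots,S_n$ be its distinct simple factors, with classes $a_j$ and multiplicities $m_j$. As $v$ is primitive, $n\geq2$. Since $\sum m_j\,v.a_j=v^2=0$, we may assume $v.a_1\le0$.

By \eqref{pairing} we have $a_1.a_j\ge0$ for $j>1$. These numbers are not all zero: otherwise $S_1$ would have no extensions with the other factors in either direction, and $E$ would decompose. Therefore
\[ m_1a_1^2<v.a_1\le0, \]
and $S=S_1$ is spherical. Put $\delta=a_1$. Then $v,\delta$ is a basis of $H$. As $\theta$ is positive on a subobject of $E$, we have $\theta(\delta)\ne0$. Let $T$ be the functor of Lemma \ref{reflection}.

If $v.\delta=0$, then $s_\delta v=v$ and $\theta\circ s_\delta=-\theta$ on $H$. Take $\Psi=T$.

If $v.\delta<0$, then $s_\delta v$ is the class of $TE\in\kc$, and
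\[ |Z(s_\delta v)|=|Z(v)|+(v.\delta)\,|Z(\delta)|<|Z(v)|. \]
Induction provides $\Psi'$ for the pair $(s_\delta v,\theta\circ s_\delta)$. Take $\Psi=T\Psi'T$. Its factors change class and weight as follows:
\[ (v,\theta)\mapsto(s_\delta v,\theta\circ s_\delta)\mapsto(s_\delta v,-\theta\circ s_\delta)\mapsto(v,-\theta).\qedhere \]
\end{proof}

\subsection{Covering the distinguished component}
For a set $\ke$ of objects, let $U(\ke)\subset\Stab^\dagger(X)$ be the locus where all members of $\ke$ are stable of one phase.

\begin{prop}\label{cover}
Let $v$ be primitive and isotropic, and let $\ke$ be a non-empty set of objects of class $v$ with $U(\ke)\ne\emptyset$. Then the closures $\overline{U(\Psi\ke)}$ cover $\Stab^\dagger(X)$, where $\Psi$ runs through the auto-equivalences with $\Psi^H(v)=v$.
\end{prop}

\begin{proof}
Let $G=\bigcup_\Psi U(\Psi\ke)$. We show that the closures cover a neighbourhood of each $\sigma\in\overline G$. This suffices, since $\overline G$ is then open, closed and non-empty.

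By (B1), $|Z(v)|$ is bounded away from zero on $G$ near $\sigma$. All our sets are $\IC$-invariant, so we may assume $\sigma\in\Stab_v$. Choose a neighbourhood $B\subset\Stab_v$ of $\sigma$ which maps homeomorphically onto an open ball in the affine space $\{Z\mid Z(v)=i\}$. Then $B\cdot\IC$ is a neighbourhood of $\sigma$, so $B$ meets $G$. After replacing $\ke$ by some $\Psi\ke[2k]$, its members are stable of phase $\frac12$ at a point of $B$. By Lemma \ref{local} this holds on a non-empty open set $B'\subset B$.

Let $\sigma_1\in B$ be arbitrary. Choose $\sigma_0\in B'$ such that
\[ \Re Z_0|_M\notin\IR\cdot\Re Z_1|_M\quad\text{for all sublattices $M\subset N$ of rank three containing $v$.} \]
The real linear forms on $M$ which vanish on $v$ form a plane, so this excludes only countably many proper subspaces. Let $\sigma_t\in B$ have charge $Z_t=(1-t)Z_0+tZ_1$. For $t<1$ the kernel of $\Re Z_t$ in $N$ has rank at most two. Hence Proposition \ref{wall} applies to $\kc_t=\kp_t(\frac12)$.

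Let $\ke_s$ be the set of $\sigma_s$-stable objects of class $v$ and phase $\frac12$, and put $\theta=\Re(Z_1-Z_0)$. On $\kc_t$ we have $\Re Z_s=(s-t)\theta$. By Lemma \ref{local}, $\ke_s$ consists of the $\theta$-stable objects of class $v$ in $\kc_t$ for $s$ slightly above $t$, and of the $(-\theta)$-stable ones for $s$ slightly below $t$. By compactness there are $0=t_0<\dots<t_n=1$ such that $\ke_s$ is constant on each $(t_j,t_{j+1})$. On the first interval it contains $\ke$. Applying Proposition \ref{wall} with weight $-\theta$ at $t_1,\dots,t_{n-1}$, we obtain $\Psi$ with $\Psi\ke\subset\ke_s$ on the last interval. Thus $\sigma_1\in\overline{U(\Psi\ke)}$.
\end{proof}

\section{Moduli spaces of complexes}

We now apply Proposition \ref{cover} to a universal family of sheaves, and check that the resulting family represents the moduli functor.

\subsection{Families of stable objects}

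\begin{thm}[Mukai \cite{Muk}; see {\cite[Ch.~10]{Huy06}}]\label{mukai}
Let $v$ be a standard vector of positive rank. For a suitable ample class, the moduli space of Gieseker-stable sheaves of class $v$ is a projective K3 surface $Y$. It has a universal sheaf, which is the kernel of an equivalence $\Db(Y)\to\Db(X)$.
\end{thm}

For an equivalence $\Phi\colon\Db(Y)\to\Db(X)$ put $U_\Phi=U(\{\Phi(\ko_y)\mid y\in Y\})$.

\begin{prop}\label{family}
Let $v$ be standard and $\sigma\in\Stab^\dagger(X)$. There are a K3 surface $Y$ and an equivalence $\Phi\colon\Db(Y)\to\Db(X)$ with $\Phi^H(v_0)=v$ and $\sigma\in\overline{U_\Phi}$. In particular, $\Phi^H$ induces a Hodge isometry $H^2(Y,\IZ)=v_0^\perp/\IZ v_0\cong v^\perp/\IZ v$.
\end{prop}

\begin{proof}
By Proposition \ref{cover} it is enough to find $\Phi$ with $\Phi^H(v_0)=v$ and $U_\Phi\neq\emptyset$. If $v$ has positive rank, use Theorem \ref{mukai} and Lemma \ref{gieseker}. The case of negative rank follows by a shift.

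Let $v=(0,l,s)$. Choose a line bundle $L$ with $v(L).v=c_1(L).l-s\ne0$, so that $T_L^H(v)$ has non-zero rank. We have $T_L(\ko_x)=L\otimes I_x[1]$, and the sheaves $L\otimes I_x$ are Gieseker-stable. By Lemma \ref{gieseker} and (B3), $T_L^{-1}$ maps some point of $\Stab^\dagger(X)$ into $\Stab^\dagger(X)$, so it preserves this component. If $\Phi'$ works for $T_L^H(v)$, then $T_L^{-1}\Phi'$ works for $v$.
\end{proof}

\subsection{Reconstruction theorem}
Let $T$ be a separated scheme of finite type over $\IC$. A complex on $X\times T$ is \emph{relatively perfect} if it is locally quasi-isomorphic to a bounded complex of $T$-flat coherent sheaves. As $X$ is smooth, this is the same as being perfect.

\begin{defn}[{\cite[\S6.2]{Har}}]\label{functor}
The set $\km_X^\sigma(v)(T)$ consists of the relatively perfect complexes on $X\times T$ whose derived fibres over all closed points of $T$ are $\sigma$-stable of class $v$. Two complexes are identified if, locally on $T$, they differ by an even shift and a line bundle from $T$. Morphisms of schemes act by derived pull-back.
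\end{defn}

\begin{thm}\label{main}
Let $v\in N(X)$ be standard and let $\sigma\in\Stab^\dagger(X)$ be $v$-general.
\begin{enumerate}
\item The functor $\km_X^\sigma(v)$ is represented by a K3 surface $Y$.
\item There is a Hodge isometry $H^2(Y,\IZ)\cong v^\perp/\IZ v$, where $v^\perp\subset\HT(X,\IZ)$.
\item The universal family is the kernel of an equivalence $\Db(X)\to\Db(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $Y$ and $\Phi$ from Proposition \ref{family}, so that (2) holds. By continuity of $\phi^\pm$, the objects $E_y=\Phi(\ko_y)$ are $\sigma$-semistable of one phase. They are stable because $\sigma$ is $v$-general.

\emph{Step 1: Every $\sigma$-stable $E$ of class $v$ is an even shift of some $E_y$.}
After an even shift, $E$ has the phase of the $E_y$. If it is isomorphic to none of them, then \eqref{pairing} and $v^2=0$ give $\RHom(E,E_y)=0$ for all $y$. So $\Phi^{-1}(E)$ has empty support, which is absurd.

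\emph{Step 2: Passing to $Y$.}
Push-forward along a flat proper morphism preserves perfect complexes and commutes with arbitrary base change \cite[Tag 0B91]{Sta}. Hence the kernels of $\Phi$ and $\Phi^{-1}$ define inverse equivalences between the perfect complexes on $Y\times T$ and those on $X\times T$. They commute with pull-back in $T$, with shifts, and with twists by line bundles from $T$. By Step 1, they identify $\km_X^\sigma(v)$ with the functor of perfect complexes $F$ on $Y\times T$ whose closed fibres have the form $\ko_y[2k]$, modulo the same relation.

\emph{Step 3: Such an $F$ comes from a graph.}
Let $p\colon Y\times T\to T$ be the projection. The perfect complex $Rp_*F$ has fibres $\IC[2k]$, so it is locally a shifted line bundle. Thus $k$ is locally constant, and we may assume $k=0$. Then $F$ is a $T$-flat sheaf, since all its derived fibres are sheaves \cite[Lem.~3.31]{Huy06}. Its scheme-theoretic support $W$ is proper and quasi-finite over $T$, hence finite. In
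\[ \ko_T\to p_*\ko_W\to\mathcal End(p_*F)=\ko_T \]
the second map is injective and the composite is the identity. So $W\to T$ is an isomorphism. In other words, $W$ is the graph of a morphism $f\colon T\to Y$, and $F\cong\ko_W\otimes p^*p_*F$.

Equivalent complexes have the same $W$, and the structure sheaves of graphs are compatible with pull-back. Hence $F\mapsto f$ is an isomorphism of functors, which proves (1).

Finally, $\mathrm{id}_Y$ corresponds to $\ko_\Delta$, so the universal family is the kernel of $\Phi$. An invertible kernel stays invertible when the two factors are exchanged. This gives (3).
\end{proof}

\section{Cusps and hearts}\label{sec:cusps}

In this section we derive the two theorems on hearts in \cite[\S5]{Har} from Proposition \ref{family}.

\subsection{The K\"ahler moduli space}
The statements presuppose the following further results of Bridgeland \cite[Thm.~1.1, \S\S10--11]{Bri08}, which we have not used so far.
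\begin{enumerate}
\item[(B4)] The map $\pi$ is a covering of a component of $P_0(X)$ by $\Stab^\dagger(X)$. The point $\sigma_X(\beta,\omega)$ depends continuously on $(\beta,\omega)$. If $\sigma\in\Stab^\dagger(X)$ lies over $\Exp(\beta+i\omega)$ with $\omega^2>2$, and all $\ko_x$ are stable of phase $1$, then $\omega$ is ample and $\sigma=\sigma_X(\beta,\omega)$.
\end{enumerate}
As the ample cone is convex, $\sigma_X$ extends continuously to the pairs $(\beta,\omega)$ with $\omega$ nef, $\omega^2>2$ and $\Exp(\beta+i\omega)\in P_0(X)$. The extension is denoted by $\sigma^*_X$. By (B3) and (B4), any $\Phi$ with $U_\Phi\neq\emptyset$ maps $\Stab^\dagger(Y)$ onto $\Stab^\dagger(X)$.

Identify oriented positive planes in $N_\IR$ with lines $[z]\subset N_\IC$ satisfying $z^2=0$ and $z.\bar z>0$. Let $\pd^+$ be the component of this space to which $\Stab^\dagger(X)$ maps. The image $\Gamma\subset O(N)$ of the auto-equivalences acts properly discontinuously on $\pd^+$, and the \emph{K\"ahler moduli space} is $\Gamma\backslash\pd^+$. A standard vector $v$ defines a \emph{standard cusp} $[v]$ of its Baily--Borel compactification. The K3 surface $Y$ which Ma attaches to $[v]$ is determined by $H^2(Y,\IZ)\cong v^\perp/\IZ v$.

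Let $w$ be standard, and let $x,y\in N_\IR/\IR w$ satisfy $x.w=-1$, $y.w=0$ and $y^2>0$. Write $\Exp_w(x+iy)$ for the unique isotropic lift of $x+iy$ to $N_\IC$. This construction commutes with isometries, and for $w=v_0$ it yields the vectors $\Exp(\beta+i\omega)$. A \emph{linear degeneration} to $[v]$ is the image in $\Gamma\backslash\pd^+$ of a path
\[ \alpha(t)=[\Exp_w(x+ity)],\qquad t\gg0, \]
where $w$ is the image of $v$ under a Hodge isometry.

\subsection{Linear degenerations}

\begin{lem}\label{lift}
A path $\gamma$ in $\pd^+$ with $\gamma(t)\in\Gamma\alpha(t)$ equals $g\alpha(t)$ for a fixed $g\in\Gamma$ and all $t\gg0$.
\end{lem}

\begin{proof}
By Proposition \ref{family} we may identify $(N,w)$ with $(N(Y),v_0)$, so that $\alpha(t)$ is spanned by $z_t=\Exp(\beta+it\omega)$. We claim that for $t\gg0$ the only isotropic $u=(r,l,s)\in N$ with $|z_t.u|=1$ are $\pm v_0$. Such a $u$ has $|(l-r\beta).\omega|\le1/t$. If $r\neq0$ and $t^2\omega^2\ge3$, the Hodge index theorem gives the contradiction
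\[ 2r\Re(z_t.u)=r^2t^2\omega^2-(l-r\beta)^2\ge3r^2-\tfrac13>2|r|. \]
So $r=0$ and $l^2=0$. Only finitely many isotropic $l$ have $|l.\omega|\le1$, and only $l=0$ has $l.\omega=0$. The claim follows.

If $g\in\Gamma$ fixes $\alpha(t)$, it multiplies $z_t$ by a scalar of modulus one. For large $t$ the claim shows that one of $\pm g$ fixes $w$. That element then fixes $z_t$, hence $x$ and $y$. So $g$ fixes the whole path, and the stabilizer $\Gamma_0$ of $\alpha(t)$ is constant on some half-line $t\ge t_0$. The closed sets $\{t\geq t_0\mid\gamma(t)=g\alpha(t)\}$, for $g\in\Gamma/\Gamma_0$, form a locally finite partition of this half-line. By connectedness only one is non-empty.
\end{proof}

\begin{lem}\label{heart}
Along a path in $\Stab(X)$ on which $\Im Z$ is constant, the heart is constant.
\end{lem}

\begin{proof}
It suffices to show $\ka(\sigma)\subset\ka(\tau)$ when $d(\sigma,\tau)<\frac12$ and $\Im Z_\sigma=\Im Z_\tau$. An object $E\in\ka(\sigma)$ has $\tau$-phases in $(-\frac12,\frac32)$.

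Let $A\to E\to Q$ be its truncation with $A\in\kp_\tau((1,\frac32))$ and $Q\in\kp_\tau(\le1)$. As $A$ is an extension of $E$ by $Q[-1]$, its $\sigma$-phases lie in $(\frac12,1]$. So $\Im Z(A)\ge0$, which forces $A=0$.

Now let $K\to E\to B$ be the truncation with $K\in\kp_\tau(>0)$ and $B\in\kp_\tau((-\frac12,0])$. As $B$ is an extension of $K[1]$ by $E$, its $\sigma$-phases lie in $(0,\frac12)$. Since $\Im Z(B)\le0$, we get $B=0$.
\end{proof}

\begin{thm}\label{degeneration}
Let $\sigma(t)$ be a path in $\Stab^\dagger(X)$ over a linear degeneration to a standard cusp $[v]$, with attached K3 surface $Y$. There are an equivalence $\Phi\colon\Db(Y)\to\Db(X)$, classes $\beta,\omega\in\NS(Y)_\IR$ with $\omega$ nef, and a path $g(t)\in\GLT$ such that
\[ \sigma(t)=\Phi_*\bigl(\sigma_Y^*(\beta,t\omega)\cdot g(t)\bigr)\qquad\text{for }t\gg0. \]
The heart of $\sigma(t)\cdot g(t)^{-1}$ is constant for $t\gg0$. If $\omega$ is ample, it is $\Phi(\ka(\beta,\omega))$.
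\end{thm}

\begin{proof}
By Lemma \ref{lift} we can choose $w,x,y$ as above and a path $g(t)$ such that $\sigma(t)\cdot g(t)^{-1}$ lies over $\Exp_w(x+ity)$ for $t\ge t_0$. We may assume $t_0^2y^2>2$. Apply Proposition \ref{family} to $w$ and $\sigma(t_0)\cdot g(t_0)^{-1}$. The resulting surface is $Y$, because $w^\perp/\IZ w\cong v^\perp/\IZ v$. The path
\[ \tau(t)=\Phi_*^{-1}(\sigma(t)\cdot g(t)^{-1})\in\Stab^\dagger(Y) \]
lies over $\Exp(\beta+it\omega)$ for some $\beta,\omega$. After composing $\Phi$ with an even shift, the skyscraper sheaves have phase $1$ for $\tau(t_0)$.

By construction, $\tau(t_0)$ is a limit of points $\tau_n$ at which the skyscraper sheaves are stable of one phase. Moving the $\tau_n$ by elements of $\GLT$ tending to the identity, we may assume that they lie over vectors $\Exp(\beta_n+i\omega_n)$. For large $n$ the phase is then $1$, so (B4) gives $\tau_n=\sigma_Y(\beta_n,\omega_n)$ with $\omega_n$ ample. Hence $\omega$ is nef and $\tau(t_0)=\sigma_Y^*(\beta,t_0\omega)$. Uniqueness of path lifting gives $\tau(t)=\sigma_Y^*(\beta,t\omega)$ for all $t\ge t_0$.

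Finally, $\Im Z_t(r,l,s)=t(l-r\beta).\omega$. Dividing $\Im Z_t$ by $t$ does not change the heart, so Lemma \ref{heart} shows that the heart is constant. For ample $\omega$ it is $\ka(\beta,t\omega)=\ka(\beta,\omega)$.
\end{proof}

\subsection{Limiting hearts}
The limit of a family of hearts $\ka_t$ consists of the objects which lie in $\ka_t$ for all sufficiently large $t$.

\begin{thm}\label{limit}
Let $[v]$ be a standard cusp with attached K3 surface $Y$. There are an equivalence $\Phi\colon\Db(Y)\to\Db(X)$ and a path $\sigma(t)\in\Stab^\dagger(X)$, whose image in $\Gamma\backslash\pd^+$ converges to $[v]$, such that $\lim_{t\to\infty}\ka(\sigma(t))=\Phi(\Coh(Y))$.
\end{thm}

\begin{proof}
Take any $\Phi$ as in Proposition \ref{family} and an ample class $\omega$ on $Y$. Put $\sigma(t)=\Phi_*\sigma_Y(-t\omega,t\omega)$. Every Baily--Borel neighbourhood of $[v]$ contains the images of all $\Phi^H\Exp(\beta'+i\omega')$ with $\beta'$ arbitrary and $\omega'$ in some translate of the positive cone \cite[\S2]{Loo}. Hence the path converges to $[v]$.

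The heart of $\sigma_Y(-t\omega,t\omega)$ is the tilt of $\Coh(Y)$ at $\mu_\omega=-t\omega^2$. As $t$ grows, every sheaf eventually lies in $\kt$, and no non-zero sheaf remains in $\kf$. So the limit is $\Coh(Y)$.
\end{proof}

\begin{rem}
This last argument is Hartmann's, up to a sign. Along the path $\sigma_Y(t\omega,t\omega)$ used in \cite{Har}, torsion-free sheaves are eventually shifted but torsion sheaves never are. For this reason we take $\beta=-t\omega$.
\end{rem}

\end{document}
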